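\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Main setting}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
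\newcommand{\I}{\mathbf{I}}
\newcommand{\II}{\mathbf{II}}
\newcommand{\XG}{X_{\Gamma}}
\newcommand{\YG}{Y_{\Gamma}}
\newcommand{\FF}{\mathtt{F}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dv}{div}

\title[Spectral analysis via a commuting elliptic operator]
{Spectral analysis on standard locally homogeneous spaces via a commuting elliptic operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a reductive subgroup $L$ of $G$ acts properly on a reductive homogeneous space $X=G/H$ whose complexification is $L_{\C}$-spherical, and let $\Gamma\subset L$ be discrete and torsion-free.
For simple $G$, Kassel and Kobayashi proved that test functions on $\Gamma\backslash X$ expand into smooth joint eigenfunctions of the $G$-invariant differential operators, that the pseudo-Riemannian Laplacian is essentially self-adjoint, that analytic eigenfunctions are dense, and that the discrete spectrum of type~$\II$ is infinite for cocompact or arithmetic~$\Gamma$.
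We give a short proof of these results, valid for all reductive~$G$.
Reversing the sign of the metric along the compact fibers of $X$ over the Riemannian symmetric space of~$L$ produces a complete Riemannian metric, whose Laplacian commutes with every $G$-invariant operator.
This operator replaces the classification, the transfer maps, and the branching laws of the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Consider a homogeneous space $X=G/H$, where $G$ is a linear real reductive group and $H$ a reductive subgroup.
The algebra $\D_G(X)$ of $G$-invariant differential operators contains the Laplacian of any invariant pseudo-Riemannian metric, but in general it contains no elliptic operator of positive order.
If a discrete subgroup $\Gamma$ of $G$ acts properly and freely on~$X$, these operators descend along the covering $p_{\Gamma}:X\to\XG=\Gamma\backslash X$, and we keep the same names for them.
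Let
\[
\Lambda=\Hom_{\C\text{-alg}}(\D_G(X),\C).
\]
For $\lambda\in\Lambda$ and $\F=C^{\infty}$, $L^2$, or $\DD'$ (distributions), we write $\F(\XG;\M_{\lambda})$ for the space of $u\in\F(\XG)$ satisfying, in the sense of distributions,
\begin{equation*}
Du=\lambda(D)\,u\qquad\text{for every }D\in\D_G(X).\tag{$\M_{\lambda}$}
\end{equation*}
The \emph{discrete spectrum} $\Spec_d(\XG)$ consists of the $\lambda$ with $L^2(\XG;\M_{\lambda})\neq\{0\}$.

Without ellipticity, it is unclear whether $(\M_{\lambda})$ has many regular solutions, whether the Laplacian is essentially self-adjoint, whether functions can be expanded into eigenfunctions, and whether there is any discrete spectrum.
Kassel and Kobayashi \cite{KK} answered these questions for a class of standard quotients.
The purpose of this paper is to give a simpler proof of their theorems.

\subsection{Standard quotients of spherical homogeneous spaces}

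The quotient $\XG$ is \emph{standard} when $\Gamma$ lies in a reductive subgroup $L$ of $G$ that acts properly on~$X$.
The complexification $X_{\C}=G_{\C}/H_{\C}$ is \emph{$L_{\C}$-spherical} when a Borel subgroup of $L_{\C}$ has an open orbit in it.

\begin{setting}\label{setting}
The groups $G$, $H$, $L$ are connected, $X$ is noncompact, $L$ acts properly on~$X$, and $\Gamma$ is a torsion-free discrete subgroup of~$L$.
Moreover, one of the following holds:
\begin{itemize}
\item[(a)] $X_{\C}$ is $L_{\C}$-spherical;
\item[(b)] $(G,H,L)=(G_1\times G_1,\mathrm{Diag}(G_1),G_1\times K_1)$, with $K_1$ maximal compact in~$G_1$.
\end{itemize}
\end{setting}

The main setting of \cite{KK} is case~(a) with $G$ simple and noncompact; asking that $X$ be noncompact then only excludes $H=G$.
An example is the anti-de Sitter space $\mathrm{SO}(2n,2)_0/\mathrm{SO}(2n,1)_0$ with $L=\mathrm{U}(n,1)$.
Case~(b) is that of group manifolds, treated in \cite[Th.\,1.12]{KK}.
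The volume of $\XG$ may be infinite.

\subsection{Analytic eigenfunctions}

The first result is a substitute for elliptic regularity.

\begin{theorem}[{cf.\ \cite[Th.\,1.7]{KK}}]\label{thm:analytic}
In the setting~\ref{setting}, for every $\lambda\in\Lambda$, the real analytic elements of $L^2(\XG;\M_{\lambda})$ and of $\DD'(\XG;\M_{\lambda})$ are dense in these respective spaces.
\end{theorem}

\subsection{Self-adjointness and spectral decomposition}

We write $D^{\dagger}$ for the formal adjoint of a differential operator $D$ with respect to the invariant measure.

\begin{theorem}[{cf.\ \cite[Th.\,1.8]{KK}}]\label{thm:selfadj}
In the setting~\ref{setting}, every $D\in\D_G(X)$ with $D=D^{\dagger}$, defined on $C_c^{\infty}(\XG)$, is essentially self-adjoint in $L^2(\XG)$.
This applies to the Laplacian of any $G$-invariant pseudo-Riemannian metric.
\end{theorem}

The central result is the following expansion.

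\begin{theorem}[{cf.\ \cite[Th.\,1.9]{KK}}]\label{thm:Fourier}
In the setting~\ref{setting}, there are a $\sigma$-finite Borel measure $\mu$ on~$\Lambda$, a measurable family of linear maps
$\FF_{\lambda}:C_c^{\infty}(\XG)\to C^{\infty}(\XG;\M_{\lambda})$,
and Hermitian norms $\|\cdot\|_{\lambda}$ on their images, such that
\begin{equation}\label{eqn:Fourier}
f=\int_{\Lambda}\FF_{\lambda}f\ \dd\mu(\lambda)
\qquad\text{and}\qquad
\|f\|_{L^2(\XG)}^2=\int_{\Lambda}\|\FF_{\lambda}f\|_{\lambda}^2\ \dd\mu(\lambda)
\end{equation}
for all $f\in C_c^{\infty}(\XG)$.
The first integral converges in $C^{\infty}(\XG)$.
For $\lambda\in\Spec_d(\XG)$, the map $\FF_{\lambda}$ is the orthogonal projection to $L^2(\XG;\M_{\lambda})$ and $\|\cdot\|_{\lambda}$ is the $L^2$-norm.
If $\XG$ is compact, then $\mu$ is the counting measure of the countable set $\Spec_d(\XG)$.
\end{theorem}

\begin{remark}
In \cite{KK} the norm under the integral is denoted by $\|\cdot\|_{L^2(\XG)}$.
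For $\lambda\notin\Spec_d(\XG)$ no nonzero eigenfunction is square-integrable, so that notation stands for the norm in the fiber of a direct integral.
This is our $\|\cdot\|_{\lambda}$; it is given by $\|\FF_{\lambda}f\|_{\lambda}^2=\int_{\XG}(\FF_{\lambda}f)\,\overline{f}$.
\end{remark}

\subsection{Square-integrable eigenfunctions}

Following \cite[Ch.\,4]{KK}, an element $u$ of $L^2(\XG;\M_{\lambda})$ is of \emph{type~$\I$} if $p_{\Gamma}^*u$ lies in the closure of $L^2(X;\M_{\lambda})$ in $\DD'(X)$, for the strong topology.
It is of \emph{type~$\II$} if it is orthogonal to all elements of type~$\I$.
For $i=\I,\II$, let $\Spec_d(\XG)_i$ be the set of $\lambda$ admitting a nonzero eigenfunction of type~$i$.

\begin{theorem}[{cf.\ \cite[Th.\,1.10]{KK}}]\label{thm:II}
In the setting~\ref{setting}, if $\Gamma$ is a cocompact or arithmetic lattice of~$L$, then $\Spec_d(\XG)_{\II}$ is infinite.
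\end{theorem}

As a complement, which the four theorems above do not use, we recover the description of the discrete spectrum by representations of~$L$.
Let $\widehat{L}_H$ be the set of classes of irreducible unitary representations of $L$ with a nonzero $(L\cap H)$-fixed vector.
In case~(a) the fixed vectors of $\vartheta\in\widehat{L}_H$ form a line, on which $\D_G(X)$ acts by a character $\lambda_{\vartheta}\in\Lambda$ (see Section~\ref{sec:repr}).
Let $\Disc(\Gamma\backslash L)$ and $\Disc(L)$ be the sets of classes of irreducible subrepresentations of $L^2(\Gamma\backslash L)$ and of $L^2(L)$.

\begin{theorem}[{cf.\ \cite[Th.\,2.7]{KK}}]\label{thm:repr}
In case~(a) of the setting~\ref{setting},
\begin{align*}
\Spec_d(\XG)_{\I}&=\{\lambda_{\vartheta}:\vartheta\in\widehat{L}_H\cap\Disc(\Gamma\backslash L),\ \vartheta\in\Disc(L)\},\\
\Spec_d(\XG)_{\II}&=\{\lambda_{\vartheta}:\vartheta\in\widehat{L}_H\cap\Disc(\Gamma\backslash L),\ \vartheta\notin\Disc(L)\}.
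\end{align*}
\end{theorem}

In \cite{KK}, the character $\lambda_{\vartheta}$ is written as the value of a \emph{transfer map}, constructed and computed case by case in \cite{KK19}.
We neither use nor reprove those formulas, or the branching results of \cite{KK}.

\subsection{Organization of the paper}

Section~\ref{sec:method} describes the method and its relation to earlier work, and Section~\ref{sec:reminders} lists the classical results that we quote.
Theorems \ref{thm:analytic}, \ref{thm:selfadj}, \ref{thm:Fourier}, \ref{thm:II}, and~\ref{thm:repr} are proved in Sections \ref{sec:fiber}, \ref{sec:selfadj}, \ref{sec:Fourier}, \ref{sec:II}, and~\ref{sec:repr}, respectively.

\section{Method of proof}\label{sec:method}

\subsection{Overview}

The space $X$ fibers over the Riemannian symmetric space $Y$ of~$L$, with compact fibers.
The pseudo-Riemannian metric is negative definite on the fibers and positive definite on their orthogonal complements.
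Reversing its sign on the fibers gives a complete Riemannian metric, with Laplacian
\[
\Delta=2\Omega-\square,
\]
where $\square$ is the pseudo-Riemannian Laplacian and $\Omega$ the Laplacian of the fibers.
The operators $\Delta$ and $\Omega$ are $L$-invariant, and sphericity forces them to commute with $\D_G(X)$.
The spectral projections of~$\Omega$ then give Theorems \ref{thm:analytic} and~\ref{thm:II}, and those of~$\Delta$ give Theorems \ref{thm:selfadj} and~\ref{thm:Fourier}.

\subsection{Relation to earlier work}

The proof in \cite{KK} compares $\D_G(X)$ with the centers of the enveloping algebras of $L$ and of its maximal compact subgroup.
This comparison rests on the classification of the triples $(G,H,L)$ and on the computations of \cite{KK19}.
The expansion is then deduced from the direct integral decomposition of $L^2(\Gamma\backslash L)$, and the statement on type~$\II$ from the discrete decomposability of restrictions from $G$ to~$L$.

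The closest later work is that of Mehdi and Olbrich \cite{MO21,MO26}, on compact standard quotients of symmetric spaces.
For their triples of Type~I, they obtain a discrete spectral decomposition and the essential self-adjointness of all formally self-adjoint invariant operators.
They use the decomposition of $L^2(\Gamma\backslash L)$ and a study of $(L\cap H)$-fixed vectors, through Casselman's subrepresentation theorem and, in part, a classification.
They also give an a priori criterion for essential self-adjointness, and treat triples that lie outside our setting.

Our proofs of Theorems \ref{thm:analytic}, \ref{thm:selfadj}, \ref{thm:Fourier}, and~\ref{thm:II} use no classification, no identity between Casimir operators, and no decomposition into irreducible representations of $G$ or~$L$.
They treat compact and noncompact quotients, and cases (a) and~(b), at once.

Several ideas are borrowed.
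The fibration, the expansion along its fibers, and the pull-back of Riemannian eigenfunctions come from \cite{KK}.
Splitting a Laplacian into vertical and horizontal parts is standard for submersions \cite{BB}, and $\Delta$ is an analogue of the familiar elliptic combination of the Casimir elements of a reductive group and of a maximal compact subgroup.
That commutation with an elliptic operator yields essential self-adjointness is a principle of Nelson and Stinespring \cite{NS}; see \cite{Ma} for joint spectral resolutions on Lie groups.
Differentiating a spectral measure by means of a Hilbert--Schmidt operator is the method of G{\aa}rding, Gelfand--Kostyuchenko, and Berezanskii \cite[Ch.\,V]{Be}.
We prove what we need of the last two.

\section{Reminders}\label{sec:reminders}

We use freely the spectral theorem, the Sobolev embedding, and interior elliptic regularity in its Sobolev and analytic forms.
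Beyond these, Sections \ref{sec:fiber}--\ref{sec:II} rely on four classical facts.
In their statements $L$ is a connected linear reductive group, $L_K$ a maximal compact subgroup, and $Y=L/L_K$ carries an invariant Riemannian metric and is not a point.

\begin{fact}[see \cite{Vi}]\label{fact:comm}
If $M$ is a compact subgroup of $L$ and the complexification of $L/M$ is $L_{\C}$-spherical, then $\D_L(L/M)$ is commutative.
\end{fact}

\begin{fact}[Chernoff \cite{Ch}]\label{fact:Chernoff}
On a complete Riemannian manifold, every power of the Laplacian is essentially self-adjoint on $C_c^{\infty}$.
\end{fact}

\begin{fact}\label{fact:noL2}
The Laplacian of $Y$ has no nonzero eigenfunction in $L^2(Y)$.
\end{fact}

Indeed, $Y$ is the product of a Euclidean space and a symmetric space of noncompact type.
The Fourier transform \cite[Ch.\,III, \S1]{He2} turns its Laplacian into multiplication by a nonconstant polynomial, and the Plancherel measure is absolutely continuous.

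\begin{fact}\label{fact:Riem}
If $\Gamma$ is a torsion-free cocompact or arithmetic lattice of~$L$, then the Laplacian of the Riemannian manifold $\Gamma\backslash Y$ has infinitely many $L^2$-eigenvalues, each of finite multiplicity.
\end{fact}

The cocompact case holds on any closed Riemannian manifold.
The arithmetic case belongs to the theory of automorphic forms.
It is taken as known in \cite[Ch.\,10]{KK}, with reference to \cite{BG}, and we quote it in the same form; see also \cite{Re,LV} on the existence of cusp forms.
It enters only in the last line of Section~\ref{sec:II}.

\section{Differential operators coming from the fibration}\label{sec:fiber}

From now on we work in the setting~\ref{setting}.
We write $(\cdot,\cdot)$ for the $L^2$-inner product, linear in the first variable, and for its extension to a distribution and a test function.
The formal adjoint preserves $\D_G(X)$, as well as the larger algebra $\D_L(X)$ of $L$-invariant differential operators.

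\begin{lemma}\label{lem:central}
The group $L$ acts transitively on~$X$, and $\D_G(X)$ is central in $\D_L(X)$.
In case~(a), the algebra $\D_L(X)$ is commutative.
\end{lemma}

\begin{proof}
In case~(a), the points of $X_{\C}$ where $\fl_{\C}$ fails to span the tangent space form a proper analytic subset, which cannot contain the real form~$X$.
Hence $L$ has an open orbit in~$X$.
This orbit is closed by properness, and $X$ is connected, so $X=L/(L\cap H)$ with $L\cap H$ compact.
The complexification of $L/(L\cap H)$ is, up to covering, the open $L_{\C}$-orbit of~$X_{\C}$.
It is therefore spherical, and Fact~\ref{fact:comm} applies.

In case~(b), we have $X=G_1$ and $L$ contains the left translations.
Thus $\D_L(X)$ lies in the enveloping algebra of~$G_1$, whose center is $\D_G(X)$.
\end{proof}

\subsection{The operators $\Delta$ and $\Omega$}

Each of the reductive subgroups $H$ and $L$ is stable under a Cartan involution of~$G$ \cite{Mo}, and Cartan involutions are conjugate.
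After moving the base point $o$ of~$X$, we may assume that a single Cartan involution $\theta$ preserves both.
Let $K=G^{\theta}$ and $\g=\kk\oplus\p$ be as usual, and put $L_H=L\cap H$ and $L_K=L\cap K$.
If $m=k\exp Z\in L_H$ with $k\in K$ and $Z\in\p$, then $\exp 2Z=\theta(m)^{-1}m$ lies in the compact group~$L_H$, and so $Z=0$.
Thus $L_H\subset L_K$, and we obtain an $L$-equivariant fibration
\[
q:X=L/L_H\longrightarrow L/L_K=Y
\]
with compact connected fiber $F=L_K/L_H$.
The base is not a point, since $X$ is noncompact.
As $\Gamma$ acts freely on~$Y$, the map $q$ descends to a fibration $\XG\to\YG=\Gamma\backslash Y$ with the same fiber.

Choose an invariant symmetric bilinear form $B$ on $\g$ that is negative definite on~$\kk$ and positive definite on~$\p$, with $\kk\perp\p$.
The orthogonal complement $\q$ of $\h$ is $\theta$-stable and identifies with $T_oX$.
The restriction of $B$ to $\q$ defines a $G$-invariant pseudo-Riemannian metric~$g_X$, with Laplacian $\square=\dv\operatorname{grad}\in\D_G(X)$.

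The map $\fl\to T_oX=\q$ is surjective and commutes with~$\theta$, so it sends $\fl\cap\kk$ \emph{onto} $\q\cap\kk$.
The tangent space to the fiber at $o$ is therefore $\q\cap\kk$, and its orthogonal complement is $\q\cap\p$.
By $L$-invariance, $g_X$ is everywhere negative definite on the vertical subspace and positive definite on the orthogonal complement.
Reversing the sign on the vertical subspace gives an $L$-invariant \emph{Riemannian} metric $\tilde g_X$ with the same volume density.
It is complete on $X$ by homogeneity, hence also on~$\XG$.

Split the gradient for $\tilde g_X$ into horizontal and vertical parts, $\nabla^h+\nabla^v$.
The gradient for $g_X$ is then $\nabla^h-\nabla^v$.
The operators $\Delta=-\dv(\nabla^h+\nabla^v)$ and $\Omega=-\dv\nabla^v$ belong to $\D_L(X)$, and
\begin{equation}\label{eqn:key}
\Delta=2\Omega-\square.
\end{equation}
The operator $\Delta$ is the nonnegative Laplacian of~$\tilde g_X$; it is elliptic, with analytic coefficients.
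By Lemma~\ref{lem:central} and \eqref{eqn:key}, \emph{the operators $\Delta$, $\Omega$, and the elements of $\D_G(X)$ all commute with each other.}

\subsection{The projections $P_j$}

A local section $\sigma:U\to L$ of $L\to Y$ gives a trivialization $U\times F\to q^{-1}(U)$, $(y,z)\mapsto\sigma(y)z$.
It is isometric on each fiber, and it identifies the invariant measure of $X$ with the product of those of $Y$ and~$F$.
In this trivialization $\Omega$ is therefore the Laplacian of the closed manifold~$F$, acting on the second variable.
Let $0=\omega_0<\omega_1<\cdots$ be the eigenvalues of this Laplacian, and let $P_j$ be the orthogonal projection to the $\omega_j$-eigenspace, applied on each fiber.
This makes sense on $X$ and on~$\XG$, compatibly with $p_{\Gamma}^*$.
In particular, $P_0$ is the average over the fibers.

\begin{lemma}\label{lem:Pj}
Let $\F=C^{\infty}$, $L^2$, or $\DD'$.
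Then $P_j$ is a continuous projection of $\F(\XG)$ onto $\Ker(\Omega-\omega_j)$, orthogonal if $\F=L^2$, and $u=\sum_jP_ju$ in $\F(\XG)$ for every~$u$.
Any $A\in\D_L(X)$ commuting with $\Omega$ commutes with~$P_j$ on $\DD'(\XG)$.
\end{lemma}

\begin{proof}
For $L^2$, continuity and convergence follow from Fubini's theorem.
By ellipticity on~$F$, the topology of $C^{\infty}(U\times F)$ is defined by the seminorms $\|\partial_y^{\alpha}\Omega^mu\|_{L^2(U'\times F)}$ with $U'\Subset U$.
Since $P_j$ commutes with $\partial_y^{\alpha}\Omega^m$, we get continuity and convergence in~$C^{\infty}$.
They hold in $C_c^{\infty}$ because $F$ is compact, and in $\DD'$ by transposition (a weakly convergent sequence of distributions converges strongly).
The relations $\Omega P_j=P_j\Omega=\omega_jP_j$ then identify the image of~$P_j$.
Finally, $A$ preserves each $\Ker(\Omega-\omega_i)$, so applying $P_j$ to $Au=\sum_iAP_iu$ gives $P_jAu=AP_ju$.
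\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Let $u\in\F(\XG;\M_{\lambda})$.
By Lemma~\ref{lem:Pj}, each $P_ju$ lies in $\F(\XG;\M_{\lambda})$, and $u=\sum_jP_ju$.
By \eqref{eqn:key},
\begin{equation}\label{eqn:Pju}
\Delta P_ju=\big(2\omega_j-\lambda(\square)\big)P_ju,
\end{equation}
so $P_ju$ is real analytic by elliptic regularity.
\end{proof}

\section{Essential self-adjointness}\label{sec:selfadj}

We view functions on $X$ and $\XG$ as right-$L_H$-invariant functions on $L$ and $\Gamma\backslash L$.
Homogeneity turns the local elliptic estimate into a global one.

\begin{lemma}\label{lem:estimate}
For every $A\in\D_L(X)$ there are an integer $k\geq1$ and $C>0$ such that
\begin{equation}\label{eqn:estimate}
\|Af\|\leq C\,\|(1+\Delta)^kf\|\qquad\text{for all }f\in C_c^{\infty}(\XG).
\end{equation}
\end{lemma}

\begin{proof}
Take $2k>\operatorname{ord}A+\frac12\dim X$, and let $N\subset L$ be the preimage of a compact neighborhood of~$o$.
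The interior elliptic estimate and the Sobolev embedding give $C_0>0$ such that
\[
|Au(e)|^2\leq C_0\int_N\big(|u(\ell)|^2+|(1+\Delta)^ku(\ell)|^2\big)\,\dd\ell
\qquad\text{for all }u\in C^{\infty}(X).
\]
Applying this to the left translates of $p_{\Gamma}^*f$, we get, for all $x\in\Gamma\backslash L$,
\[
|Af(x)|^2\leq C_0\int_N\big(|f(x\ell)|^2+|(1+\Delta)^kf(x\ell)|^2\big)\,\dd\ell.
\]
Now integrate against the right-invariant measure of $\Gamma\backslash L$, and use $\|f\|\leq\|(1+\Delta)^kf\|$.
\end{proof}

By Fact~\ref{fact:Chernoff}, $\Delta$ has a unique self-adjoint extension.
The $k$-th power of this extension has domain $\{u\in L^2(\XG):\Delta^ku\in L^2(\XG)\}$, in which $C_c^{\infty}(\XG)$ is dense for the norm $\|(1+\Delta)^ku\|$.
Let $W$ be the intersection of these domains over all~$k$.

For $A\in\D_L(X)$, let $A_{\min}$ be the closure of $A|_{C_c^{\infty}(\XG)}$, and let $A_{\max}$ be the operator $A$ with domain $\{u\in L^2(\XG):Au\in L^2(\XG)\}$.
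By density, $W$ is contained in the domain of $A_{\min}$, and \eqref{eqn:estimate} holds on~$W$.
Applying this to $A^{\dagger}$ gives
\begin{equation}\label{eqn:parts}
(Au,v)=(u,A^{\dagger}v)\qquad\text{for $u$ in the domain of $A_{\max}$ and $v\in W$}.
\end{equation}
For $n\geq1$, let $\Pi_n$ be the spectral projection of $\Delta$ for the interval $[0,n]$.
By the spectral theorem, its image is
\begin{equation}\label{eqn:Hn}
\HH_n=\{u\in W:\|\Delta^ju\|=O(n^j)\text{ as }j\to\infty\}.
\end{equation}

\begin{proposition}\label{prop:bands}
Suppose $A\in\D_L(X)$ commutes with~$\Delta$. Then
\begin{enumerate}
\item $A$ restricts to a bounded operator of $\HH_n$, whose adjoint is the restriction of~$A^{\dagger}$;
\item $A\Pi_nu=\Pi_nAu$ for all $u$ in the domain of $A_{\max}$;
\item $A_{\min}=A_{\max}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $u\in\HH_n$ and $j\geq0$, the estimate \eqref{eqn:estimate} gives
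\[
\|\Delta^jAu\|=\|A\Delta^ju\|\leq C(1+n)^k\,n^j\,\|u\|.
\]
Thus $Au\in\HH_n$ by \eqref{eqn:Hn}, and $j=0$ gives boundedness.
The same holds for $A^{\dagger}$, which also commutes with~$\Delta$.
The two restrictions are adjoint by \eqref{eqn:parts}.

(2) For $v\in\HH_n$, by \eqref{eqn:parts} and~(1),
\[
(Au,v)=(u,A^{\dagger}v)=(\Pi_nu,A^{\dagger}v)=(A\Pi_nu,v).
\]

(3) If $u$ is in the domain of $A_{\max}$, then $\Pi_nu\to u$, and $A\Pi_nu\to Au$ by~(2).
The vectors $\Pi_nu\in W$ belong to the domain of the closed operator $A_{\min}$, hence so does~$u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selfadj}]
If $D=D^{\dagger}$, then the adjoint of $D_{\min}$ is $D_{\max}$.
They are equal by Proposition~\ref{prop:bands}.(3).
\end{proof}

\section{Spectral decomposition}\label{sec:Fourier}

\subsection{The joint spectral measure}

We give $\Lambda$ the topology of pointwise convergence.
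It is separable and metrizable, since $\D_G(X)$ has countable dimension.

\begin{proposition}\label{prop:E}
There is a projection-valued Borel measure $E$ on~$\Lambda$, acting on $L^2(\XG)$ and commuting with~$\Delta$, such that
\begin{equation}\label{eqn:E}
D_{\max}=\int_{\Lambda}\lambda(D)\,\dd E(\lambda)\qquad\text{for all }D\in\D_G(X).
\end{equation}
The image of $E(\{\lambda\})$ is $L^2(\XG;\M_{\lambda})$.
If $\XG$ is compact, then $E$ is carried by a countable set.
\end{proposition}

\begin{proof}
The space $L^2(\XG)$ is the Hilbert sum of $\KK_1=\HH_1$ and of the $\KK_n=\HH_n\cap\HH_{n-1}^{\perp}$ for $n\geq2$.
By Proposition~\ref{prop:bands}.(1), $\D_G(X)$ acts on $\KK_n$ as a commutative algebra of bounded operators, closed under adjoints and commuting with $\Delta|_{\KK_n}$.
Take the spectral measure of its norm closure, and push it forward from the Gelfand spectrum to~$\Lambda$.
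This gives a projection-valued measure $E_n$, commuting with $\Delta|_{\KK_n}$, with $D|_{\KK_n}=\int\lambda(D)\,\dd E_n(\lambda)$ for all~$D$.

Set $E=\bigoplus_nE_n$.
By Proposition~\ref{prop:bands}.(2), the closed operator $D_{\max}$ is the Hilbert sum of the $D|_{\KK_n}$, which proves \eqref{eqn:E}.
Applying \eqref{eqn:E} to a countable basis of $\D_G(X)$ identifies the image of $E(\{\lambda\})$.
If $\XG$ is compact, then each $\KK_n$ is finite-dimensional, so each $E_n$ has finite support.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Fourier}}

We differentiate $E$ with respect to a scalar measure.
Commutation with $\Delta$ will make the derivative smooth.

\smallskip
\emph{The measure.}
Fix an integer $k>\frac14\dim X$ and let $T=(1+\Delta)^{-k}$.
By elliptic regularity and the Sobolev embedding, there is a continuous function $c$ on $\XG$ such that $|Tu(x)|\leq c(x)\|u\|$ for all $u\in L^2(\XG)$.
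Hence $\sum_i|Te_i(x)|^2\leq c(x)^2$ for an orthonormal basis $(e_i)$.
Choose a smooth function $w$ with $0<w\leq1$ and $wc\in L^2(\XG)$.
Then $wT$ is a Hilbert--Schmidt operator, and so is its adjoint $J=Tw$.
The formula
\[
\mu(S)=\sum_i\|E(S)Je_i\|^2
\]
defines a finite Borel measure on~$\Lambda$.
The differential operator $Q=w^{-1}(1+\Delta)^k$ satisfies $JQf=f$ for $f\in C_c^{\infty}(\XG)$.
In particular $J$ has dense image, so $\mu$ and $E$ have the same null sets.

\smallskip
\emph{The maps $\FF_{\lambda}$.}
For all $u,v\in L^2(\XG)$ and all Borel sets~$S$, we have $|(E(S)Ju,Jv)|\leq\mu(S)\|u\|\|v\|$.
Apply the Radon--Nikodym theorem for $u,v$ in a countable dense $\mathbb{Q}(\sqrt{-1})$-subspace.
Outside a single null set, the densities form a nonnegative Hermitian form in $(u,v)$, bounded by $\|u\|\|v\|$.
Extending by continuity, we obtain a weakly measurable family of operators $0\leq\Phi_{\lambda}\leq1$ on $L^2(\XG)$ with
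\[
(E(S)Ju,Jv)=\int_S(\Phi_{\lambda}u,v)\,\dd\mu(\lambda).
\]
Define $\FF_{\lambda}=Q^{\dagger}\Phi_{\lambda}Q$.
This maps $C_c^{\infty}(\XG)$ continuously into the local Sobolev space $H^{-2k}_{\mathrm{loc}}(\XG)$, and
\begin{equation}\label{eqn:density}
(E(S)f,h)=\int_S(\FF_{\lambda}f,h)\,\dd\mu(\lambda)\qquad\text{for all }f,h\in C_c^{\infty}(\XG).
\end{equation}

\smallskip
\emph{The differential equations.}
By Proposition~\ref{prop:E} and \eqref{eqn:density}, for all $S$ and all $D\in\D_G(X)$,
\[
(E(S)f,D^{\dagger}h)=\int_S\lambda(D)\,(\FF_{\lambda}f,h)\,\dd\mu(\lambda),
\qquad
(E(S)f,\Delta h)=(E(S)\Delta f,h).
\]
Compare densities, letting $D$ run through a countable basis and $f,h$ through a countable dense subset of $C_c^{\infty}(\XG)$.
By continuity we find that, outside a single null set,
\begin{equation}\label{eqn:eigen}
D\,\FF_{\lambda}f=\lambda(D)\,\FF_{\lambda}f
\qquad\text{and}\qquad
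\Delta\,\FF_{\lambda}f=\FF_{\lambda}\Delta f
\end{equation}
for all $D$ and~$f$.
We set $\Phi_{\lambda}=0$ on the null sets discarded so far.

\smallskip
\emph{Smoothness and inversion.}
Fix~$f$.
By \eqref{eqn:eigen}, for each $j\geq0$ the distributions $\Delta^j\FF_{\lambda}f=Q^{\dagger}\Phi_{\lambda}Q\Delta^jf$ are bounded in $H^{-2k}_{\mathrm{loc}}(\XG)$, uniformly in~$\lambda$.
By elliptic regularity, the family $(\FF_{\lambda}f)_{\lambda}$ is bounded in $H^{2j-2k}_{\mathrm{loc}}(\XG)$ for each~$j$, hence in $C^{\infty}(\XG)$.
Thus $\FF_{\lambda}f\in C^{\infty}(\XG;\M_{\lambda})$.
The values of its derivatives are limits of pairings with test functions, so $\lambda\mapsto\FF_{\lambda}f$ is measurable with values in the separable Fr\'echet space $C^{\infty}(\XG)$.
Since $\mu$ is finite, $\int\FF_{\lambda}f\,\dd\mu(\lambda)$ converges in that space.
It equals $f$ by \eqref{eqn:density} with $S=\Lambda$.

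\smallskip
\emph{The Parseval formula.}
The Hermitian form $(f,h)\mapsto(\FF_{\lambda}f,h)=(\Phi_{\lambda}Qf,Qh)$ is nonnegative, and its kernel is $\Ker\FF_{\lambda}$.
So $\|\FF_{\lambda}f\|_{\lambda}^2=(\FF_{\lambda}f,f)$ defines a Hermitian norm on the image of~$\FF_{\lambda}$.
The second formula of \eqref{eqn:Fourier} is \eqref{eqn:density} with $S=\Lambda$ and $h=f$.

\smallskip
\emph{Normalization.}
The atoms of $\mu$ are those of~$E$, that is, the points of $\Spec_d(\XG)$.
There are countably many, and at each of them $\mu(\{\lambda\})\,\FF_{\lambda}f=E(\{\lambda\})f$ by \eqref{eqn:density}.
At each atom, multiply $\FF_{\lambda}$ by $\mu(\{\lambda\})$ and reset the mass to~$1$, keeping the definition $\|\FF_{\lambda}f\|_{\lambda}^2=(\FF_{\lambda}f,f)$.
Both integrals in \eqref{eqn:Fourier} are unchanged.
Now $\FF_{\lambda}f=E(\{\lambda\})f$ and $\|\cdot\|_{\lambda}$ is the $L^2$-norm.
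If $\XG$ is compact, then $\mu$ is purely atomic by Proposition~\ref{prop:E}.
\qed

\section{Infinitely many eigenvalues of type $\II$}\label{sec:II}

The smooth functions killed by $\Omega$ are the pull-backs of functions on~$Y$.
Any $A\in\D_L(X)$ commuting with $\Omega$ therefore induces an operator $A_Y\in\D_L(Y)$, with $Aq^*=q^*A_Y$.
For $\xi\in T_y^*Y$, let $|\xi|^2$ be the mean of $|q^*\xi|^2_{\tilde g_X}$ over the fiber at~$y$.
This defines an invariant Riemannian metric on~$Y$, and $\Delta_Y$ is its Laplacian.
Indeed, for the push-forward of the invariant measure and $\varphi\in C_c^{\infty}(Y)$,
\[
\int_Y(\Delta_Y\varphi)\,\overline{\varphi}=\int_X|q^*\dd\varphi|^2_{\tilde g_X}=\int_Y|\dd\varphi|^2.
\]

\begin{lemma}\label{lem:II}
Any $u\in L^2(\XG;\M_{\lambda})$ that is constant on the fibers is of type~$\II$.
\end{lemma}

\begin{proof}
Let $v\in L^2(X;\M_{\lambda})$.
By \eqref{eqn:Pju} for the trivial group, $P_0v$ is the pull-back of an $L^2$-eigenfunction of $\Delta_Y$ on~$Y$, so $P_0v=0$ by Fact~\ref{fact:noL2}.
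By continuity, $P_0$ vanishes on the closure of $L^2(X;\M_{\lambda})$ in $\DD'(X)$.
Hence $P_0f=0$ for every $f$ of type~$\I$, and $(f,u)=(f,P_0u)=(P_0f,u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
Let $s$ be an $L^2$-eigenvalue of $\Delta_Y$ on~$\YG$, of finite multiplicity.
The pull-back of the eigenspace is
\[
\{u\in L^2(\XG):\Omega u=0,\ \Delta u=su\}.
\]
This space lies in some $\HH_n$, so it is stable under $\D_G(X)$ by Proposition~\ref{prop:bands}.(1) and commutation.
Being nonzero and finite-dimensional, it contains a nonzero joint eigenfunction of the commutative algebra $\D_G(X)$, for some character~$\lambda$.
Then $\lambda\in\Spec_d(\XG)_{\II}$ by Lemma~\ref{lem:II}.
Moreover $\lambda(\square)=-s$ by \eqref{eqn:key}, so distinct values of $s$ give distinct characters.
By Fact~\ref{fact:Riem}, there are infinitely many such~$s$.
\end{proof}

\section{The discrete spectrum and representations of $L$}\label{sec:repr}

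In this section we assume case~(a), so that $\D_L(X)$ is commutative, and prove Theorem~\ref{thm:repr}.
We use the basic theory of Gelfand pairs.

\begin{fact}[{see \cite[Ch.\,IV, \S\S2--3]{He1}, \cite[Ch.\,8]{Wo}}]\label{fact:Gelfand}
For $\vartheta\in\widehat{L}_H$, the space of $L_H$-fixed vectors is spanned by a smooth unit vector~$v_{\vartheta}$.
The algebra $\D_L(X)$, a quotient of $U(\fl_{\C})^{L_H}$, acts on $v_{\vartheta}$ by a character $\xi_{\vartheta}$, which determines~$\vartheta$.
The functions $\ell\mapsto(\vartheta(\ell)v_{\vartheta},v_{\vartheta})$ are exactly the positive definite, bi-$L_H$-invariant joint eigenfunctions of $\D_L(X)$ with value $1$ at~$e$.
\end{fact}

The character $\lambda_{\vartheta}$ of Theorem~\ref{thm:repr} is the restriction of $\xi_{\vartheta}$ to $\D_G(X)$.
Set
\[
V_{\Gamma}(\vartheta)=\{\Psi v_{\vartheta}:\Psi\in\Hom_L(\vartheta,L^2(\Gamma\backslash L))\}\subset L^2(\XG).
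\]
This space is nonzero exactly when $\vartheta\in\Disc(\Gamma\backslash L)$, and $\D_L(X)$ acts on it by~$\xi_{\vartheta}$.
Conversely, let $u\in L^2(\XG)$ be a joint eigenfunction of $\D_L(X)$ of norm~$1$.
Its matrix coefficient $\ell\mapsto(u(\cdot\,\ell),u)$ is a function as in Fact~\ref{fact:Gelfand}.
A cyclic unitary representation is determined by such a coefficient, so $u\in V_{\Gamma}(\vartheta)$ for some~$\vartheta$.
Thus \emph{the nonzero spaces $V_{\Gamma}(\vartheta)$ are the joint eigenspaces of $\D_L(X)$ in $L^2(\XG)$.}

\subsection{A finiteness lemma}

The next lemma plays the role of the transfer maps.

\begin{lemma}\label{lem:finite}
For each $j$, the algebra $\mathcal{B}_j$ of operators induced by $\D_L(X)$ on $P_jC^{\infty}(X)$ is a finitely generated $\D_G(X)$-module.
\end{lemma}

\begin{proof}
Using $q^*$ and~$B$, identify $T^*_{q(o)}Y$ with $\fs=\q\cap\p$; in this way $L_K$ acts on~$\fs$.
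By Chevalley's theorem, $\mathcal{I}=\C[\fs]^{L_K}$ is a polynomial ring in $r$ variables, where $r$ is the real rank of~$L$.
Let $R$ be the finitely generated graded algebra of restrictions to $\fs$ of elements of $\C[\g]^G$.
A homogeneous element of $\C[\g]^G$ restricts to an $H$-invariant polynomial on~$\q$, which by symmetrization is the symbol of some $D\in\D_G(X)$.
Its restriction to $\fs$ is the symbol of~$D_Y$ in the same degree.
Hence $R\subset\mathcal{I}$.

We claim that $\mathcal{I}$ is a finite $R$-module.
Choose maximal abelian subspaces $\fa_H$ of $\h\cap\p$ and $\fa\supset\fa_H$ of~$\p$.
The $\h$-component of an element of $\fa$ centralizes~$\fa_H$, hence lies in~$\fa_H$.
So $\fa=\fa_H\oplus\fb$ with $\fb\subset\fs$.
A maximal abelian subspace of $\fl\cap\p$ has a $K$-conjugate inside~$\fa$, which meets $\fa_H$ trivially because $L$ acts with compact stabilizers.
Therefore $\dim\fb\geq r$; this is the rank inequality of \cite{Ko}.
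Since $\fb$ lies in a Cartan subalgebra of~$\g$, Chevalley's theorem shows that $\C[\fb]$ is a finite $R$-module.
The image of the restriction map $\mathcal{I}\to\C[\fb]$ thus has Krull dimension $\dim\fb\geq r$.
As $\mathcal{I}$ is a domain of dimension~$r$, this map is injective.
The claim follows because $R$ is Noetherian.

The space $P_jC^{\infty}(X)$ consists of the smooth sections of the bundle $L\times_{L_K}V$ over~$Y$, where $V\subset C^{\infty}(F)$ is the $\omega_j$-eigenspace.
The algebra $\mathcal{B}_j$ consists of invariant differential operators on this bundle; we filter it by their order.
Taking symbols embeds $\operatorname{gr}\mathcal{B}_j$ into $(\C[\fs]\otimes\End V)^{L_K}$.
The latter is a finite $\mathcal{I}$-module by Hilbert's finiteness theorem, hence a finite $R$-module.

Let $D\in\D_G(X)$ have order $\leq m$.
In a trivialization $U\times F$, the coefficients of the $\partial_y^{\alpha}$ with $|\alpha|=m$ are functions.
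They do not depend on the fiber variable, because $D$ preserves the functions of $y$ alone.
So the symbol of order $m$ of $D$ on the bundle is scalar and equal to that of~$D_Y$.
It follows that $\operatorname{gr}\mathcal{B}_j$ is an $R$-submodule, and is therefore finitely generated.
By induction on the order, lifts of homogeneous generators generate $\mathcal{B}_j$ over $\D_G(X)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:repr}}

Fix $\lambda\in\Lambda$.
By \eqref{eqn:Pju}, the closed subspace $P_jL^2(\XG;\M_{\lambda})$ consists of smooth functions and lies in some~$\HH_n$.
By Proposition~\ref{prop:bands}.(1), $\D_L(X)$ acts on it as a commutative algebra of bounded operators, closed under adjoints.
This algebra is finite-dimensional by Lemma~\ref{lem:finite}, since $\D_G(X)$ acts by scalars.
Hence $P_jL^2(\XG;\M_{\lambda})$ is a \emph{finite} orthogonal sum of spaces $V_{\Gamma}(\vartheta)$.
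Summing over~$j$, we see that $L^2(\XG;\M_{\lambda})$ is the Hilbert sum of the $V_{\Gamma}(\vartheta)$ with $\lambda_{\vartheta}=\lambda$.
It remains to show that a nonzero element $u=\Psi v_{\vartheta}$ of such a summand is of type~$\I$ if $\vartheta\in\Disc(L)$, and of type~$\II$ otherwise.

Suppose $\vartheta\in\Disc(L)$.
All the coefficients $\ell\mapsto(\vartheta(\ell)v_{\vartheta},v)$ are then square-integrable, so they belong to $L^2(X;\M_{\lambda})$.
If $\varphi\in C_c^{\infty}(X)$ satisfies $\int_X\varphi f=0$ for all $f\in L^2(X;\M_{\lambda})$, it follows that $\int_L\varphi(\ell)\,\vartheta(\ell)v_{\vartheta}\,\dd\ell=0$.
Applying $\Psi$ and evaluating the resulting continuous function at $\Gamma e$ gives $\int_X\varphi\ p_{\Gamma}^*u=0$.
The dual of $\DD'(X)$ is $C_c^{\infty}(X)$, so $u$ is of type~$\I$ by the Hahn--Banach theorem.

Suppose $\vartheta\notin\Disc(L)$, and let $j$ be such that $P_ju=u$.
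By the first paragraph, applied to the trivial group, $\D_L(X)$ acts on $P_jL^2(X;\M_{\lambda})$ through finitely many characters $\xi_{\vartheta_i}$ with $\vartheta_i\in\Disc(L)$.
They differ from $\xi_{\vartheta}$, so there is $A\in\D_L(X)$ with $\xi_{\vartheta}(A)=1$ and $\xi_{\vartheta_i}(A)=0$ for all~$i$.
The operator $AP_j$ is continuous on $\DD'(X)$ and vanishes on $L^2(X;\M_{\lambda})$.
Hence $AP_jf=0$ for every $f\in L^2(\XG;\M_{\lambda})$ of type~$\I$.
Since $A^{\dagger}u=\overline{\xi_{\vartheta}(A)}\,u=u$, we conclude from \eqref{eqn:parts} that
\[
(f,u)=(P_jf,A^{\dagger}u)=(AP_jf,u)=0.
\]
Thus $u$ is of type~$\II$.
\qed

\end{document}
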